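\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\lo}{\underline\beta}
\newcommand{\hi}{\overline\beta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}

\title{Learning Utilities and Equilibria in First-Price Auctions\\ without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Lin showed that $\tilde O(n/\eps^2)$ samples suffice to learn the utilities of all monotone bidding strategies in a first-price auction with $n$ independent values, and asked what can be learned when values are correlated. For an \emph{arbitrary} joint distribution and $n\ge3$, we show that $\Theta(n\log^2(1/\eps)/\eps^2)$ samples are necessary and sufficient to learn each bidder's utility from her best monotone response, against all monotone strategies of her opponents at once. When values are affiliated, the same number of samples suffices to learn all monotone approximate equilibria without overbidding, up to moving bids by $\eps$. For affiliated values we also show that learning the interim utility of every bid, on average over the bidder's own value, takes $\Theta(n/\eps^2+1/\eps^3)$ samples. Finally, learning the ex ante utilities of all monotone profiles takes $\tilde\Theta(Bn/\eps^2)$ samples, for a dependence parameter $B$ that equals one for product distributions. No smoothness is assumed of distributions or strategies.
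\end{abstract}

\section{Introduction}

What a bidder should bid in a first-price auction depends on how the others bid and on how their values are distributed. Anyone who advises bidders, or checks whether a profile of strategies is an equilibrium, must therefore estimate expected utilities. If the distribution is known only through samples, and strategies are chosen after looking at those samples, the estimates must be accurate for all strategies at once.

\citet{FL20} studied this problem for independent values in $[0,1]$. Their main theorem says that
\[
O\Big(\frac1{\eps^2}\Big(n\log n\log\frac1\eps+\log\frac n\delta\Big)\Big)
\]
samples suffice to learn the interim utilities of all monotone strategies within $\eps$, with probability $1-\delta$. They also proved a lower bound of $\Omega(n/\eps^2)$. Their argument needs independence, because it uses every sample to estimate the belief of every type. They left open whether anything between product distributions and arbitrary distributions is tractable.

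We remove the independence assumption. Our main result, Theorem~\ref{thm:main}, holds for every joint distribution and keeps the rate $\tilde O(n/\eps^2)$. The table summarizes our bounds for constant $\delta$. Each guarantee holds simultaneously for all bidders and all monotone strategies of their opponents, and $\tilde\Theta$ hides only a factor $\log^2(1/\eps)$.

\begin{center}\small
\begin{tabular}{llll}
\toprule
Values & Quantity learned & Samples & Theorems\\
\midrule
arbitrary & ex ante utility of best monotone response & $\Theta(n\log^2(1/\eps)/\eps^2)$ & \ref{thm:main}, \ref{thm:lower}\\
$B$-dependent & ex ante utility of each monotone strategy & $\tilde\Theta(Bn/\eps^2)$ & \ref{thm:weak}, \ref{thm:lower}\\
affiliated & interim utility of each bid (in $L^1$) & $\Theta(n/\eps^2+1/\eps^3)$ & \ref{thm:interim}, \ref{thm:interimlower}\\
affiliated & interim utility of best response (in $L^1$) & $\tilde\Theta(n/\eps^2+1/\eps^3)$ & \ref{thm:interim}, \ref{thm:interimlower}\\
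\bottomrule
\end{tabular}
\end{center}

\paragraph{Sampling from Correlated Distributions.}
The guarantee of Fu and Lin cannot survive word for word. Even for two affiliated bidders, no finite sample determines the utilities of all monotone profiles (Theorem~\ref{thm:lower}). The trouble comes from profiles in which a bidder often loses by a tiny margin. But such a bidder is far from best responding, since she could raise her bid slightly. We show that the estimation error is controlled by the bidder's regret. It is therefore small for best responses and equilibria, and still small enough elsewhere to reject profiles that are far from equilibrium.

\paragraph{Our Techniques.}
Under correlation, the relevant function class has infinite pseudo-dimension. We instead cut a bidder's values into about $2^\ell$ quantile cells and round her bids up within each cell. The rounded strategy has complexity about $n2^\ell$. If the original strategy is nearly optimal, rounding gains only about $2^{-\ell}$, or else it would be a profitable deviation. The two effects cancel, and each of the $\log(1/\eps)$ scales contributes an error of $\sqrt{n/m}$ with $m$ samples. A coordinate-by-coordinate encoding of nested orthants (Lemma~\ref{lem:chain}) carries this out with no further logarithmic loss.

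\paragraph{Lower Bound.}
The factor $\log^2(1/\eps)$ is necessary. We hide independent signs at $\Theta(\log(1/\eps))$ scales of a tree. One monotone profile of the opponents collects signal from all scales at once, while the bidder's best response stays fixed.

\paragraph{Auctions with Affiliated Values.}
Affiliation \citep{MW82} is the standard model of positively correlated values. Under it, monotone responses are as good as arbitrary ones, so our results apply to ordinary Nash equilibria. Interim utilities also become learnable, at an additive cost of $\Lambda/\eps^3$ samples, where $\Lambda\le1$ measures how much beliefs vary across types. For $\Lambda=0$ we recover the guarantee of Fu and Lin without logarithmic factors. That special case is a routine application of the optimal VC bound, and we claim no novelty for it.

\paragraph{Additional Related Works.}
\citet{FL25} extend the bound for independent values to Bayes correlated equilibria. \citet{BSV19} estimate the gain from deviating against truthful opponents. The closest work on dependent values is by \citet{PS24}, who verify one given profile from samples. Their bounds assume bounded densities and strategies that change neither too quickly nor too slowly, and include a total variation term for beliefs within cells of the type space. Our interim estimator also groups types into cells. \citet{HMS26} prove general uniform laws under weak dependence, with sample bounds superexponential in $n$.

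The idea of combining chaining with the fact that a slightly higher bid is never much worse is due to \citet{HZFOW20}. They use it for online learning by one bidder against one sequence of competing bids. Here the bound must be uniform over the strategies of $n-1$ opponents. Chaining with brackets is classical \citep{Oss87}. Our proofs of monotonicity and existence under affiliation follow \citet{Athey01} and \citet{RZ04}.

\section{Preliminaries on Auctions}\label{sec:prelim}

\paragraph{Auctions.}
There are $n\ge2$ bidders, with values $\bv\in[0,1]^n$ drawn from a joint distribution $F$. (For values in $[0,H]$, replace $\eps$ by $\eps/H$.) We write $F_i$ for the marginal of $v_i$ and, when $i$ is clear, $F(\cdot\mid v)$ for the law of $\bv_{-i}$ given $v_i=v$. The item goes to at most one of the highest bidders, who pays her bid.

A \emph{tie pattern} for bidder $i$ is the set of opponents to whom she loses ties. We allow any rule that draws the patterns independently of the bids. This includes uniformly random tie-breaking and making no sale at a tie.

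\paragraph{Strategies and Equilibrium.}
A strategy is a map $\beta_i:[0,1]\to[0,1]$. It is \emph{monotone} if it is nondecreasing, and it \emph{does not overbid} if $\beta_i(v)\le v$ for all $v$. Let $u_i(v,b,\bb_{-i})$ be the interim utility of bidding $b$ with value $v$, and let $u_i^*(v,\bb_{-i})=\sup_b u_i(v,b,\bb_{-i})$. Let $u_i(\bb)$ be the ex ante utility, and define
\[
u_i^*(\bb_{-i})=\sup_{\beta_i\text{ monotone}}u_i(\beta_i,\bb_{-i}),\qquad r_i(\bb)=u_i^*(\bb_{-i})-u_i(\bb).
\]
We call $r_i$ the \emph{regret}. A monotone profile is \emph{$\eps$-stable} if $r_i\le\eps$ for every $i$. A profile is an \emph{$\eps$-Nash equilibrium} if no bidder gains more than $\eps$ ex ante from any deviation.

A \emph{half-line} is a downward closed subset of $\R$, and an \emph{orthant} is a product of half-lines. Orthants in $\R^d$ have VC dimension $d$. Fix $i$, monotone $\bb_{-i}$ and a tie pattern. The values $\bv_{-i}$ against which a bid $b$ wins form an orthant $O(b)$, which grows with $b$.

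Capping a monotone strategy at the value keeps it monotone and removes all negative payoffs. Raising it by $\eta$ wins all ties and costs at most $\eta$. Hence, for every tie pattern,
\begin{equation}\label{eq:br}
u_i^*(\bb_{-i})=\sup_{\beta_i\text{ monotone}}\E\big[(v_i-\beta_i(v_i))^+\,\one\{\bv_{-i}\in O(\beta_i(v_i))\}\big].
\end{equation}
For the same reason, moving all opponents' bids by at most $\eta$ changes $u_i^*$ by at most $\eta$.

\paragraph{Affiliation.}
Values are affiliated if their density or mass function satisfies $f(\bv\vee\bv')f(\bv\wedge\bv')\ge f(\bv)f(\bv')$. By \citet[Theorem 5]{MW82}, for every $i$, all $v<v'$ in a set $T_i$ of full measure, and all orthants $O\subseteq O'$,
\begin{equation}\label{eq:aff}
F(O'\mid v)\,F(O\mid v')\le F(O\mid v)\,F(O'\mid v').
\end{equation}
Our upper bounds use only \eqref{eq:aff}. Taking $O'=\R^{n-1}$ shows that $F(O\mid v)$ is nonincreasing in $v$.

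\begin{prop}\label{prop:mono}
Let $F$ be affiliated.
\begin{enumerate}
\item[(a)] For monotone $\bb_{-i}$, we have $u_i^*(\bb_{-i})=\E[u_i^*(v_i,\bb_{-i})]$. So every $\eps$-stable profile is an $\eps$-Nash equilibrium.
\item[(b)] If the marginals are atomless, then for every $\eps>0$ there is an $\eps$-stable profile without overbidding.
\end{enumerate}
\end{prop}
\noindent The proof is in Appendix~\ref{app:prelim}.

\section{Sample Complexity of Utility Estimation}\label{sec:main}

The learner receives $m$ independent samples from $F$. Throughout, $\eps,\delta\in(0,1/2]$, and $C$ denotes a sufficiently large absolute constant. As usual, we leave aside the measurability of suprema.

\subsection{Upper Bound on Sample Complexity}

Let $\hat u_i,\hat u_i^*,\hat r_i$ be the ex ante quantities of Section~\ref{sec:prelim}, computed for the uniform distribution over the samples.

\begin{defn}
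A strategy is \emph{$\eps$-simple} if it is monotone, does not overbid, and uses at most $\eps^{-1}\log_2(2/\eps)$ distinct bids.
\end{defn}

\begin{thm}\label{thm:main}
Let $F$ be any distribution on $[0,1]^n$, and let
\begin{equation}\label{eq:m}
m\ge\frac C{\eps^2}\Big(n\log^2\frac1\eps+\log\frac1\delta\Big).
\end{equation}
With probability at least $1-\delta$, for every bidder $i$ and every monotone profile $\bb$:
\begin{enumerate}
\item[(a)] $|\hat u_i^*(\bb_{-i})-u_i^*(\bb_{-i})|\le\eps$;
\item[(b)] if $\beta_i$ is $\eps$-simple, then $|\hat u_i(\bb)-u_i(\bb)|\le\eps+r_i(\bb)/4$.
\end{enumerate}
\end{thm}

Part (a) contains the problem of Fu and Lin. Given a product distribution and a bid $b$, replace $v_i$ by $1$, and let each opponent bid $1$ if she would have beaten $b$ and $0$ otherwise. Then $u_i^*$ is the probability that $b$ wins, which determines the interim utility of $b$ at every value.

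For general $F$, the restriction to monotone responses cannot be dropped. Let $v_1$ be uniform on $k$ points close to $1$, and let bidder 2 bid $v_2/2$. Let $v_2\in\{0,1\}$ be either an independent fair coin or a fixed, randomly chosen function of $v_1$. The best unrestricted response earns about $1/2$ in the first case and $3/4$ in the second, yet $o(\sqrt k)$ samples cannot distinguish them. \citet{KSS24} give a similar example.

\subsubsection{Cascades and the Proof of Theorem~\ref{thm:main}}

Let $P$ be a distribution on $[0,1]\times\R^d$, and let $P_m$ be the empirical measure of $m$ samples from it. Fix successively finer partitions $\cD_0,\dots,\cD_K$ of $[0,1]$ into intervals, with $|\cD_\ell|\le L2^\ell$.

\begin{defn}
A \emph{cascade} assigns an orthant $Q_J\subseteq\R^d$ to each cell $J$ of each partition, so that the orthant of a cell is contained in that of its parent. We write
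\[
A_\ell=\bigcup_{J\in\cD_\ell}J\times Q_J,\qquad \Delta_\ell=P(A_{\ell-1}\setminus A_\ell),
\]
where $A_{-1}$ is the whole space.
\end{defn}

\begin{lemma}\label{lem:chain}
Let $\alpha=\sqrt{dL/m}$, and suppose $\alpha2^K\le1$. Then
\[
\E\sup_{\text{cascades}}\Big[|P_m(A_K)-P(A_K)|-4\alpha\sum_{\ell=0}^K2^\ell\Delta_\ell\Big]\le15\alpha(K+1)+2^{-K}.
\]
\end{lemma}

\begin{proof}
\emph{Encoding.} We construct orthants $\tilde Q_J\supseteq Q_J$ from the top down. Put $\nu_\ell=4^{-\ell}/(dL)$. For $J\in\cD_\ell$ with parent $J'$, start from $Y_0=J\times\tilde Q_{J'}$, where $\tilde Q_{J'}=\R^d$ if $\ell=0$. For $j=1,\dots,d$ in turn, let $H_j$ be the $j$th factor of $Q_J$, and record the integer
\[
k_{J,j}=\big\lfloor P(Y_{j-1}\cap\{y_j\notin H_j\})/\nu_\ell\big\rfloor.
\]
Let $H_j^+$ and $H_j^-$ be the union and the intersection of all half-lines that would give the same integer. Set $Y_j=Y_{j-1}\cap\{y_j\in H_j^+\}$. Half-lines form a chain, so continuity of measure gives
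\[
P(Y_{j-1}\setminus Y_j)\ge k_{J,j}\nu_\ell,\qquad P(Y_{j-1}\cap\{y_j\in H_j^+\setminus H_j^-\})\le\nu_\ell .
\]
Finally, define $\tilde Q_J$ by $Y_d=J\times\tilde Q_J$.

Let $\tilde A_\ell=\bigcup_{J\in\cD_\ell}J\times\tilde Q_J$, let $\tilde A_{-1}$ be the whole space, and put $R_\ell=\tilde A_{\ell-1}\setminus\tilde A_\ell$. Let $W_\ell$ be the union of the sets $Y_{j-1}\cap\{y_j\in H_j^+\setminus H_j^-\}$ formed at level $\ell$. Since $H_j^-\subseteq H_j\subseteq H_j^+$,
\[
A_\ell\subseteq\tilde A_\ell\subseteq A_\ell\cup W_\ell,\qquad P(W_\ell)\le2^{-\ell},\qquad P(R_\ell)\le\Delta_\ell+2^{1-\ell}.
\]
Both $R_\ell$ and $W_\ell$ are determined by the integers recorded at levels $0,\dots,\ell$. Let $\kappa_\ell$ be the sum of $k_{J,j}+1$ over these levels. Since $\sum_{k\ge0}e^{-k-1}<1$, the sum of $e^{-\kappa_\ell}$ over all possible records is at most $1$. Moreover,
\begin{equation}\label{eq:code}
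\kappa_\ell\le\sum_{s\le\ell}\Big(\frac{P(R_s)}{\nu_s}+dL2^s\Big)\le dL\sum_{s\le\ell}2^s(2^s\Delta_s+3).
\end{equation}

\emph{Concentration.} For a set $R$ and $0<\lambda\le1$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ gives $\E e^{\pm\lambda m(P_m(R)-P(R))}\le e^{\lambda^2mP(R)}$. Consider a countable family of sets with weights satisfying $\sum_Re^{-\kappa(R)}\le1$. Bounding the exponential of a supremum by a sum, and using Jensen's inequality, we get
\begin{equation}\label{eq:kraft}
\E\sup_R\Big[|P_m(R)-P(R)|-\lambda P(R)-\frac{\kappa(R)}{\lambda m}\Big]\le\frac{\ln2}{\lambda m}.
\end{equation}
The complement of $\tilde A_K$ is the disjoint union of $R_0,\dots,R_K$. Therefore
\[
|P_m(A_K)-P(A_K)|\le\sum_{\ell=0}^K|P_m(R_\ell)-P(R_\ell)|+|P_m(W_K)-P(W_K)|+2^{-K}.
\]
Apply \eqref{eq:kraft} to the sets $R_\ell$ with $\lambda=\alpha2^\ell$, and to the sets $W_K$ with $\lambda=\alpha2^K$. Write $\Sigma=\sum_\ell2^\ell\Delta_\ell$. The terms $\lambda P(R)$ add up to at most $\alpha(\Sigma+2(K+1)+1)$. By \eqref{eq:code}, the terms $\kappa/(\lambda m)$ add up to at most $3\alpha(\Sigma+3(K+1))$. The right-hand sides add up to at most $3/(\alpha m)\le3\alpha$. Summing these bounds proves the lemma.
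\end{proof}

We also need a cruder bound for the finest scale. An \emph{$M$-staircase} is a set $\bigcup_JJ\times Q_J$, where $J$ ranges over any partition of $[0,1]$ into at most $M$ intervals and each $Q_J$ is an orthant.

\begin{lemma}\label{lem:stair}
Let $x=Md/m$, and let $R$ range over set differences of two $M$-staircases. Then
\[
\E\sup_R\big[|P_m(R)-P(R)|-P(R)/4\big]=O\big(x\ln(e+1/x)\big).
\]
\end{lemma}
\noindent This follows from standard VC theory; see Appendix~\ref{app:stair}.

For an integer $M\ge1$, cut $[0,1]$ at the quantiles $\inf\{v:F_i([0,v])\ge k/M\}$, for $0<k<M$. Let $\cQ_M$ be the partition into the cut points and the intervals that remain. It has at most $2M$ cells, every cell other than a cut point has mass at most $1/M$, and $\cQ_{2M}$ refines $\cQ_M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$. For use in Section~\ref{sec:aff}, we also fix a Borel set $S\subseteq[0,1]$ and count bidder $i$'s payoff only when $v_i\in S$. The theorem is the case $S=[0,1]$. All suprema below range over monotone profiles and tie patterns, and $u^*$ abbreviates $u_i^*(\bb_{-i})$.

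\emph{Utilities as probabilities.} Let $z$ be an independent uniform variable on $[0,1]$. Let $P$ be the law of $(v_i,\by)$, where $\by=(z-v_i\one_S(v_i),\,\bv_{-i})\in\R^n$. Define
\[
A=\big\{(v,\by):\by\in(-\infty,-\beta_i(v)]\times O(\beta_i(v))\big\}.
\]
Then $w:=P(A)$ is the expectation in \eqref{eq:br}, restricted to $S$. Its empirical counterpart $\hat w$ is the average of $P_m(A)$ over the auxiliary variables $z$. So $u^*$ and $\hat u^*$ are the suprema of $w$ and $\hat w$ over $\beta_i$. If $\beta_i$ does not overbid, then $w$ and $\hat w$ are the true and empirical utilities for the given pattern.

\emph{The cascade.} Take $\cD_\ell=\cQ_{2^\ell}$, so that $L=2$ and $d=n$. Let $K$ be the least integer with $2^{-K}\le\eps/100$. For large $C$, \eqref{eq:m} gives $\alpha2^K\le1/32$ and $\alpha(K+1)\le\eps/1000$. Let $\lo_J$ and $\hi_J$ be the infimum and supremum of $\beta_i$ on $J$, and put
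\[
Q_J=(-\infty,-\lo_J]\times O(\hi_J).
\]
This is a cascade, and $A\subseteq A_K$. The strategy that bids $\hi_J$ on each $J\in\cD_\ell$ is monotone. Hence
\begin{equation}\label{eq:key}
P(A_\ell)\le u^*+\sum_{J\in\cD_\ell}F_i(J)(\hi_J-\lo_J)\le u^*+2^{-\ell},
\end{equation}
because the differences $\hi_J-\lo_J$ vanish on cut points and sum to at most $1$.

Set $\rho=u^*+2^{-K}-P(A_K)\ge0$. By \eqref{eq:key}, $\Delta_\ell\le\rho+2^{1-\ell}$ for every $\ell$. Thus $4\alpha\sum_\ell2^\ell\Delta_\ell\le\rho/4+8\alpha(K+1)$. Lemma~\ref{lem:chain} now shows that
\[
X_1=\sup\big[|P_m(A_K)-P(A_K)|-\rho/4\big]\quad\text{satisfies}\quad\E X_1\le\eps/10.
\]
For every monotone $\beta_i$ we have
\begin{equation}\label{eq:up}
P_m(A)\le P_m(A_K)\le P(A_K)+\rho/4+X_1\le u^*+2^{-K}+X_1.
\end{equation}

\emph{Strategies with few bids.} Suppose $\beta_i$ uses at most $N=\eps^{-1}\log_2(2/\eps)$ bids. Then $A$ and $A_K$ are $M$-staircases with $M=O(N)$. Let $X_2$ be the supremum in Lemma~\ref{lem:stair}. Here $x=O(\eps/(C\log(1/\eps)))$, so $\E X_2\le\eps/10$ for large $C$. Since $\rho+P(A_K\setminus A)=u^*-w+2^{-K}$,
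\begin{equation}\label{eq:two}
|P_m(A)-w|\le X_1+X_2+(u^*-w+2^{-K})/4.
\end{equation}

\emph{High probability.} Define
\[
Z_1=\sup[\hat w-u^*],\qquad Z_2=\sup\big[|\hat w-w|-(u^*-w)/4\big],
\]
where the second supremum is restricted to $\beta_i$ with at most $N$ bids. By \eqref{eq:up}, \eqref{eq:two} and Jensen's inequality, both have expectation at most $\eps/2$. Changing one sample changes each by at most $1/m$. By the bounded differences inequality \citep{McD89}, each exceeds $\eps$ with probability at most $e^{-m\eps^2/2}\le\delta/(2n)$. Take a union bound over bidders.

The bound $Z_2\le\eps$, averaged over tie patterns, gives (b). The bound $Z_1\le\eps$ gives $\hat u^*\le u^*+\eps$. For the other direction, round a nearly optimal $\beta_i$ up to positive multiples of $1/\lceil1/\eps\rceil$. The result has at most $N$ bids and satisfies $w\ge u^*-2\eps$. So $\hat u^*\ge\hat w\ge u^*-4\eps$. Replacing $\eps$ by $\eps/4$ completes the proof.
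\end{proof}

\subsubsection{Learning All Profiles under Bounded Dependence}

For an integer $B\ge1$, call $F$ \emph{$B$-dependent} if for each $i$ there is a distribution $G_i$ with $F(\cdot\mid v)\le B\,G_i(\cdot)$ for almost all $v$. Product distributions are $1$-dependent. A mixture of $B$ product distributions is $B$-dependent: take $G_i$ to be the unweighted average of the components' laws of $\bv_{-i}$. So is any distribution in which each bidder has at most $B$ possible values.

\begin{thm}\label{thm:weak}
Let $F$ be $B$-dependent, and let $m\ge C\eps^{-2}(Bn\log^2(1/\eps)+\log(1/\delta))$. With probability at least $1-\delta$, we have $|\hat u_i(\bb)-u_i(\bb)|\le\eps$ for every $i$ and every monotone $\bb$.
\end{thm}

\begin{proof}
Use the cascade above with $S=[0,1]$, $\cD_\ell=\cQ_{B2^\ell}$ and $L=2B$. Define $A_\ell^-\subseteq A$ like $A_\ell$, with $\lo_J$ and $\hi_J$ exchanged. The sets $O(\hi_J)\setminus O(\lo_J)$ are disjoint for different $J\in\cD_\ell$, so
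\[
P(A_\ell\setminus A_\ell^-)\le\frac1{B2^\ell}\sum_{J\in\cD_\ell}\Big(\hi_J-\lo_J+B\,G_i\big(O(\hi_J)\setminus O(\lo_J)\big)\Big)\le2^{1-\ell}.
\]
Hence $\Delta_\ell\le2^{2-\ell}$. With $R=A_K\setminus A_K^-$, we have
\[
|P_m(A)-P(A)|\le|P_m(A_K)-P(A_K)|+P_m(R)+P(R).
\]
By Lemma~\ref{lem:chain}, and Lemma~\ref{lem:stair} with $M=2B2^K$, the supremum of the right side has expectation at most $\eps/4$ for large $C$.

This handles the positive part of the payoff. The negative part is $(\beta_i(v_i)-v_i)^+$ upon winning. It is handled in the same way, with first coordinate $z+v_i$ and orthants $(-\infty,\beta_i(v)]\times O(\beta_i(v))$, using $\hi_J$ in both factors for $A_\ell$ and $\lo_J$ for $A_\ell^-$. Jensen's inequality and bounded differences finish the proof as before.
\end{proof}

\subsubsection{Equilibrium Preservation}

Theorem~\ref{thm:main} estimates regret only for simple strategies. The next lemma shows that this loses little. Ordinary rounding would not work, because it creates ties and can give them to the wrong bidders.

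\begin{lemma}\label{lem:round}
Let $F$ be arbitrary and $\eps=2^{-k}$. For every monotone profile $\bb$ without overbidding, there is a profile $\bb'$ of $\eps$-simple strategies such that, for every $j$,
\[
\|\beta_j'-\beta_j\|_\infty\le\eps\qquad\text{and}\qquad r_j(\bb')\le9r_j(\bb)+10\eps.
\]
\end{lemma}
\noindent The proof is in Appendix~\ref{app:round}.

\begin{corollary}\label{cor:eq}
Let $\eps=2^{-k}$, and let $m$ satisfy \eqref{eq:m}. Let $\mathcal E$ be the set of profiles of $\eps$-simple strategies with $\hat r_i\le26\eps$ for all $i$. For any $F$, with probability at least $1-\delta$:
\begin{enumerate}
\item[(a)] every member of $\mathcal E$ is $38\eps$-stable;
\item[(b)] every $\eps$-stable profile without overbidding is within $\eps$, bid by bid, of a member of $\mathcal E$.
\end{enumerate}
\end{corollary}

\begin{proof}
For simple profiles, Theorem~\ref{thm:main} gives $|\hat r_i-r_i|\le2\eps+r_i/4$. This implies (a). For (b), Lemma~\ref{lem:round} gives a nearby simple profile with $r_i\le19\eps$, and hence $\hat r_i\le26\eps$.
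\end{proof}

\subsection{Lower Bound on Sample Complexity}

\begin{thm}\label{thm:lower}
Let $\eps$ be below a small absolute constant, and let $\delta\le1/4$.
\begin{enumerate}
\item[(a)] For $n\ge3$, any algorithm that meets the guarantee of Theorem~\ref{thm:main}(a) for every $F$ needs $\Omega(\eps^{-2}(n\log^2(1/\eps)+\log(1/\delta)))$ samples.
\item[(b)] For $n\ge2$ and $B\ge4$, any algorithm that meets the guarantee of Theorem~\ref{thm:weak} for every $B$-dependent $F$ needs $\Omega(Bn/\eps^2)$ samples. For $n=2$ the hard distributions are affiliated.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:lower}. Letting $B$ grow in (b) shows that no finite sample suffices for all monotone profiles, even under affiliation. The construction with $B=\Theta(1/\eps)$ also shows that dropping the regret term from Theorem~\ref{thm:main}(b) would require $\Omega(n/\eps^3)$ samples.

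\section{Auctions with Affiliated Values}\label{sec:aff}

\subsection{Learning Equilibria}

Proposition~\ref{prop:mono} and Corollary~\ref{cor:eq} give the following at once.

\begin{corollary}
If $F$ is affiliated, then on the event of Corollary~\ref{cor:eq}, every member of $\mathcal E$ is a $38\eps$-Nash equilibrium. Every monotone $\eps$-Nash equilibrium without overbidding is within $\eps$ of a member of $\mathcal E$. If the marginals are atomless, $\mathcal E$ is nonempty.
\end{corollary}

\subsection{Learning Interim Utilities}

A value too rare to appear in the sample can have a belief of its own. We therefore measure the error of an interim estimate on average over the bidder's value. Suppose we know a number $\Lambda\in[0,1]$ such that $|F(O\mid v)-F(O\mid v')|\le\Lambda$ for all $i$, all orthants $O$ and all $v,v'\in T_i$. One can always take $\Lambda=1$, and product distributions have $\Lambda=0$.

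\begin{thm}\label{thm:interim}
For affiliated $F$, there are estimators $\tilde u_i$ and $\tilde u_i^*$ such that each of the following holds with probability at least $1-\delta$, simultaneously for all $i$ and all monotone $\bb_{-i}$.
\begin{enumerate}
\item[(a)] If $m\ge C\eps^{-2}(n+\Lambda/\eps+\log(1/\delta))$, then for every bid $b$,
\[
\E_{v\sim F_i}|\tilde u_i(v,b,\bb_{-i})-u_i(v,b,\bb_{-i})|\le\eps.
\]
If $\Lambda=0$, the error is at most $\eps$ at every $v\in T_i$. The same holds in the all-pay auction.
\item[(b)] If $m\ge C\eps^{-2}(n\log^2(1/\eps)+1/\eps+\log(1/\delta))$, then
\[
\E_{v\sim F_i}|\tilde u_i^*(v,\bb_{-i})-u_i^*(v,\bb_{-i})|\le\eps.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Use half of the samples to form the partition $\cQ_M$ of the \emph{empirical} marginal of $v_i$, with $M$ chosen below. Call its cells bins. By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Mas90}, with probability $1-\delta/2$, every non-singleton bin of every bidder has true mass at most $1/M+\eps/8$. Condition on this event, and let $\hat F$ be the empirical distribution of the other half.

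Suppose $\phi:T_i\to[0,1]$ has total variation at most $V$, and put $h(I)=\int_I\phi\,dF_i$. Given numbers $0\le g(I)\le\hat F_i(I)$, let $\tilde\phi=g(I)/\hat F_i(I)$ on each bin $I$, with $0/0=0$. Comparing both functions with the mean of $\phi$ on each bin gives
\begin{equation}\label{eq:bins}
\E|\tilde\phi-\phi|\le V\Big(\frac1M+\frac\eps8\Big)+\sum_I|g(I)-h(I)|+\sum_I|\hat F_i(I)-F_i(I)|.
\end{equation}

(a) Take $M=\max\{1,\lceil8\Lambda/\eps\rceil\}$, $\phi=F(O\mid\cdot)$ and $g(I)=\hat F(I\times O)$. Since $\phi$ is monotone, we may take $V=\Lambda$. For a class of VC dimension $d$, $O((d+\log(1/\delta))/\eps^2)$ samples give uniform error $\eps$ with probability $1-\delta$ \citep{Tal94}. Apply this to the sets $S\times O$, separately for each $i$ and each of the at most $4^M$ unions $S$ of bins. A union bound gives $|\hat F(S\times O)-F(S\times O)|\le\eps/8$ for all $i$, $S$ and $O$.

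Splitting each sum in \eqref{eq:bins} by sign shows that it is at most $\eps/4$. So every winning probability $x$ is learned within $\eps$ in $L^1$. So are the utilities $(v-b)x$ and $vx-b$. When $\Lambda=0$ there is one bin, and both $\phi$ and $\tilde\phi$ are constant.

(b) Take $M=\lceil16/\eps\rceil$ and $\phi=u_i^*(\cdot,\bb_{-i})$. Winning probabilities are nonincreasing in $v$, so $\phi(v')\le\phi(v)+v'-v$ for $v<v'$. Thus $v-\phi(v)$ is nondecreasing with values in $[0,1]$, and we may take $V=2$.

Put $\eps'=\eps/16$. Choose a monotone strategy without overbidding whose empirical utility is within $\eps'$ of $\hat u_i^*$. Let $g(I)$ be the contribution of the samples with $v_i\in I$ to that utility. Apply Theorem~\ref{thm:main}(a), in the form proved above, with accuracy $\eps'$ to each bidder and each union $S$ of bins. The union bound costs $O(M+\log n)$ in $\log(1/\delta)$. We obtain
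\[
\sum_{I\subseteq S}(g(I)-h(I))\le\eps'\quad\text{for all }S,\qquad\sum_I(g(I)-h(I))\ge-2\eps',
\]
where the second inequality uses Proposition~\ref{prop:mono}(a). Hence $\sum_I|g(I)-h(I)|\le4\eps'=\eps/4$. The last sum in \eqref{eq:bins} is at most $\eps/4$ as in (a), and the first term is at most $3\eps/8$.
\end{proof}

\begin{thm}\label{thm:interimlower}
For $n\ge2$, $\delta<1/20$ and $\eps$ below a small absolute constant, either guarantee of Theorem~\ref{thm:interim} requires $\Omega(\eps^{-2}(n+\Lambda/\eps+\log(1/\delta)))$ samples on affiliated distributions with parameter $\Lambda$.
\end{thm}
\noindent The proof is in Appendix~\ref{app:aff}.

\section{Conclusion}

Best monotone responses and stable profiles can be learned under arbitrary correlation with $\tilde O(n/\eps^2)$ samples. The bounds in Theorems~\ref{thm:main}(a) and~\ref{thm:interim}(a) are optimal up to constants, the former for $n\ge3$.

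Some gaps remain. We do not know how much of the factor $\log^2(1/\eps)$ is needed in Theorems~\ref{thm:weak} and~\ref{thm:interim}(b), since the distributions in Theorem~\ref{thm:lower}(a) are neither affiliated nor of bounded dependence. Our lower bounds concern utilities, so finding a single equilibrium may take fewer samples. We also give no efficient algorithm for finding a member of $\mathcal E$.

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Let $1/\eta$ be an integer and $\cG=\{0,\eta,\dots,1-\eta\}$. Put $x(b\mid v)=F(O(b)\mid v)$ for the pattern in which $i$ loses all ties. Let $\pi(v,b)=(v-b)x(b\mid v)$, and let $\pi^*(v)$ be its maximum over $b\in\cG$ with $b\le v$. Any bid either earns at most $\eta$, or can be raised to the next point of $\cG$ strictly above it while staying below $v$. Therefore $\pi^*(v)\ge u_i^*(v,\bb_{-i})-\eta$.

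(a) Let $b,b'$ be maximizers at $v<v'$ in $T_i$, and suppose $\pi^*(v')>0$. We claim that $b\le b'$. Otherwise $b'<b\le v$ and $x(b'\mid v)\ge x(b'\mid v')>0$, so $\pi(v,b)\ge\pi(v,b')>0$. Multiplying this inequality by $\pi(v',b')\ge\pi(v',b)$ gives
\[
(v-b)(v'-b')\,x(b\mid v)x(b'\mid v')\ge(v-b')(v'-b)\,x(b'\mid v)x(b\mid v')>0.
\]
This contradicts \eqref{eq:aff}, since $(v-b)(v'-b')<(v-b')(v'-b)$.

If $\pi^*(v')=0$, every feasible bid is a maximizer at $v'$. So the largest maximizer is monotone on $T_i$, and it extends monotonically to $[0,1]$. It earns at least $\pi^*(v)$ under any tie rule. Let $\eta\to0$.

(b) Take $\eta\le\eps$, and consider the game with bids in $\cG$, no overbidding, and payoffs $\pi$. Up to null sets, a monotone strategy is described by thresholds $t_g\in[F_i([0,g]),1]$, for $g\in\cG\setminus\{0\}$, that are nondecreasing in $g$. The bidder bids at least $g$ exactly when $F_i([0,v])>t_g$. The thresholds form a compact convex set. Ex ante payoffs are continuous in all thresholds because the marginals are atomless.

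By the claim, only finitely many values with $\pi^*>0$ have two maximizers. So the best responses are exactly the feasible strategies that agree almost everywhere on $\{\pi^*>0\}$ with the largest maximizer. A convex combination of two threshold vectors gives a strategy lying pointwise between the two strategies. Hence the best-response set is nonempty and convex, and Kakutani's theorem gives an equilibrium. In the actual auction each bidder then earns at least $\E\pi^*\ge u_i^*-\eta$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:stair}}\label{app:stair}

Any $2m$ points can be split into $M$ consecutive groups, by first coordinate, in at most $\binom{2m+M}{M}\le(e(1+2/x))^{Md}$ ways. By Sauer's lemma, orthants cut at most $(e(1+k/d))^d$ subsets from a group of $k$ points. By the AM--GM inequality, the product over the groups is at most $(e(1+2/x))^{Md}$. So differences of two staircases cut at most $\Pi=(e(1+2/x))^{4Md}$ subsets from $2m$ points.

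Put $\xi=\ln(8\Pi/\delta)/m$. The relative deviation bound \citep[Theorem 5.1]{BBL05} states that, with probability at least $1-\delta$, every $R$ in the class satisfies
\[
D:=|P_m(R)-P(R)|\le2\sqrt{\xi\max\{P(R),P_m(R)\}}.
\]
The right side is at most $(P(R)+D)/5+5\xi$, so $D\le P(R)/4+7\xi$. Integrating this tail bound proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Let $g_j(v)$ be the largest element of $\{0,\eps,\dots,1-\eps\}$ that is at most $\beta_j(v)$. Define the margin $\mu_j=v_j-g_j(v_j)\ge0$. Bidder $j$ holds the \emph{token} $(j,c)$, for $0\le c<k$, when $2^{-c-1}<\mu_j\le2^{-c}$. She holds no token when $\mu_j\le\eps$.

Let $T$ be the random set of bidders with the largest $g_j(v_j)$. Let $x_j$ be $j$'s allocation probability under $\bb$ given $\bv$; it vanishes unless $j\in T$. Put
\[
p_{j,c}=\E\big[\one\{j\in T,\ j\text{ holds }(j,c)\}(1-x_j)\big].
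\]
By \eqref{eq:br} applied to the strategy $g_j+\eps$, we have $u_j^*\ge\E[\mu_j\one\{j\in T\}]-\eps$. Also $u_j(\bb)\le\E[\mu_jx_j]$. Subtracting gives
\begin{equation}\label{eq:loss}
\sum_c2^{-c}p_{j,c}\le2(r_j(\bb)+\eps).
\end{equation}

We order the tokens by deleting them one at a time, as in a smallest-last ordering of a graph \citep{MB83}. At any stage, let $s$ be the number of bidders in $T$ who hold an undeleted token. Let $E_j$ be the event that $j$ is one of them and $s\ge2$. At most one bidder wins, so
\[
\sum_j\Pr[E_j]=\E[s\one\{s\ge2\}]\le2\E[(s-1)^+]\le2\sum_{(j,c)\text{ undeleted}}p_{j,c}.
\]
Hence some bidder $j$ with an undeleted token has $\Pr[E_j]$ at most twice the sum of her undeleted $p_{j,c}$. Delete her token $(j,c)$ with the largest $c$. At that moment, $\Pr[E_j]\le2\sum_{c'\le c}p_{j,c'}$.

Give the tokens ranks in $(0,1)$ that increase with the time of deletion, and give rank $0$ to holding no token. Let $\beta_j'(v)$ be $g_j(v)$ plus $\eps$ times the rank. Where $g_j$ is constant, the margin increases with $v$, so the rank does not decrease. Thus $\beta_j'$ is monotone. It does not overbid, uses at most $2^k(k+1)$ bids, and is within $\eps$ of $\beta_j$.

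Under $\bb'$, a bidder $j\in T$ holding $(j,c)$ wins unless another bidder in $T$ holds a token that was deleted later. Therefore
\[
u_j(\bb')\ge\E[\mu_j\one\{j\in T\}]-\eps-\sum_c2^{-c}\cdot2\sum_{c'\le c}p_{j,c'}\ge u_j(\bb)-\eps-4\sum_{c'}2^{-c'}p_{j,c'}.
\]
Now use \eqref{eq:loss} and $u_j^*(\bb'_{-j})\le u_j^*(\bb_{-j})+\eps$.\qed

\subsection{Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use a variant of Assouad's lemma \citep[see][]{Yu97} in which the weights depend on the query.

\begin{lemma}\label{lem:assouad}
Let distributions $F_\sigma$ be indexed by sign vectors $\sigma$, with $\mathrm{KL}(F_\sigma\|F_{\sigma'})\le1/(8m)$ whenever $\sigma$ and $\sigma'$ differ in one coordinate. Suppose that for each sign vector $\tau$ there is a query whose answer under $F_\sigma$ is
\[
\psi_\sigma(\tau)=c(\tau)+\sum_\lambda a_\lambda(\tau)\tau_\lambda\sigma_\lambda.
\]
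Suppose that $a_\lambda(\tau)\ge0$ does not depend on $\tau_\lambda$, and that $\sum_\lambda a_\lambda(\tau)=a$ for all $\tau$. If an algorithm with $m$ samples answers all queries within $\eps$ with probability at least $3/4$ under every $F_\sigma$, then $a\le8\eps$.
\end{lemma}

\begin{proof}
Draw $\sigma$ uniformly. Let $\hat\sigma$ be the first sign vector whose answers are all within $\eps$ of the algorithm's answers, or a fixed vector if there is none. Put
\[
D=\psi_\sigma(\sigma)-\psi_{\hat\sigma}(\sigma)=2\sum_\lambda a_\lambda(\sigma)\one\{\hat\sigma_\lambda\ne\sigma_\lambda\}.
\]
Then $D\le2a$ always, and $D\le2\eps$ on success. So $\E D\le2\eps+a/2$. By Pinsker's inequality, flipping one sign changes the law of the samples by at most $1/4$ in total variation. Given the other signs, $a_\lambda(\sigma)$ is fixed and $\hat\sigma_\lambda$ is wrong with probability at least $3/8$. So $\E D\ge3a/4$.
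\end{proof}

A \emph{triple} with weight $w$, bias $\theta\le1/4$ and sign $\sigma$ consists of three increasing values of one bidder, with probabilities
\[
w(1-\theta\sigma),\qquad w(1+2\theta\sigma),\qquad w(1-\theta\sigma).
\]
Its total probability is $3w$. Flipping its sign costs at most $43w\theta^2$ in $\chi^2$-divergence, and hence in KL-divergence. Place a cut after the first value if $\tau=-1$, and after the second if $\tau=+1$. The probability below the cut is then $w\theta\tau\sigma$ plus a term independent of $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
For the term $\log(1/\delta)/\eps^2$, let $v_1=1$, let $v_2\in\{0,1\}$, and let all other values be $0$. If the opponents bid their values, then $u_1^*=\Pr[v_2=0]$, so the algorithm must estimate the bias of a coin. For the main term, put
\[
n'=n-2,\qquad h=\lfloor\tfrac12\log_6(1/\eps)\rfloor,\qquad\theta=4000\eps/h.
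\]
For small $\eps$ we have $h\ge1$ and $6^h\theta\le1/4$.

\emph{The first two bidders.} Draw $q$ uniformly from $\Theta=\{k6^{-h}:0\le k<6^h\}$, and set $v_1=v_2=3/4+q/4$. The intervals of level $s$ are the sets $[k6^{-s},(k+1)6^{-s})$. Let $J_s(q)$ be the one containing $q$, and let $e_s(q)$ be the distance from $q$ to its right endpoint. Call $q$ \emph{live at level $s$} if
\[
e_\ell(q)>\tfrac14\,3^{s-\ell}6^{-s}\qquad\text{for all }0\le\ell\le s.
\]
Since $\Pr[e_\ell(q)\le x]\le6^\ell x$, the probability of not being live is at most $\sum_{\ell\le s}2^{\ell-s}/4\le1/2$.

\emph{The other bidders.} Each bidder $j\ge3$ has her own tree. The root has level $0$ and interval $[0,1)$. A node of level $s<h$ has six \emph{lower} and six \emph{upper} children, one of each kind for every level-$(s+1)$ subinterval of its interval. Each such node $\lambda$ owns a triple with sign $\sigma_\lambda$ and bias $6^s\theta$. The \emph{list} of $\lambda$ consists, in order, of:
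\begin{enumerate}
\item the first value of its triple;
\item the lists of its lower children, from left to right;
\item the second value;
\item the lists of its upper children, from left to right;
\item the third value.
\end{enumerate}
The list of a level-$h$ node is a single marker of probability zero. Assign increasing numbers in $[1/2,1]$ along the list of the root.

Given $q$, at most one bidder $j\ge3$ has a nonzero value. The triple of a level-$s$ node has conditional weight $w_s=6^{-s}/(144n')$ if its interval contains $q$ and $q$ is live at level $s$. Otherwise it has weight $0$.

Consider a level-$\ell$ node whose interval contains $q$. Its subtree has $2^{s-\ell}$ nodes of level $s$ whose interval contains $q$. By the definition of liveness, the conditional probability of its whole list is at most
\begin{equation}\label{eq:list}
\sum_{s\ge\ell}2^{s-\ell}\cdot3\cdot\frac{4\cdot3^{\ell-s}e_\ell(q)}{144n'}=\frac{e_\ell(q)}{4n'}.
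\end{equation}
In particular, the nonzero values of all bidders $j\ge3$ have total conditional probability at most $1/4$. With the remaining probability they all have value $0$. This defines $F_\sigma$. Flipping a sign at level $s$ costs at most $6^{-s}\cdot43w_s(6^s\theta)^2\le\theta^2/(2n')$ in KL-divergence.

\emph{The queries.} Fix $\tau$. The \emph{path} of $q$ in bidder $j$'s tree starts at the root. From $\lambda$ it moves to the child whose interval contains $q$, choosing the lower one if $\tau_\lambda=-1$ and the upper one otherwise. Let $t_j(q)$ be the marker at which it ends, and put $t_j(1)=\infty$. The paths of $q<q'$ separate into two children of the same kind, so $t_j$ is increasing.

Bidder $j\ge3$ with value $y$ bids $q'/4$, for the least $q'\in\Theta\cup\{1\}$ with $y<t_j(q')$. Bidder 2 bids $(v_2-3/4)^+=q/4$. These strategies are monotone. The query asks for $u_1^*$.

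\emph{The best response.} Given $q$, bids below $q/4$ lose. For $q'\ge q$ in $\Theta\cup\{1\}$, a bid just above $q'/4$ wins with probability
\[
x(q'\mid q)=1-\sum_{j\ge3}\Pr[v_j>t_j(q')\mid q]\ge3/4.
\]
Let $q'>q$, and let $\ell$ be the least level with $q'\notin J_\ell(q)$. Then $q'-q\ge e_\ell(q)$. Given $q$, every possible value between $t_j(q)$ and $t_j(q')$ lies in the list of the level-$\ell$ node on the path of $q$. So \eqref{eq:list} gives $x(q'\mid q)\le x(q\mid q)+(q'-q)/4$. Consequently
\[
\Big(\frac34-\frac{q'-q}4\Big)x(q'\mid q)\le\frac34x(q\mid q)+\frac3{16}(q'-q)-\frac3{16}(q'-q)=\frac34x(q\mid q).
\]
All competing bids have the form $q'/4$. Hence the optimal utility is approached by the monotone strategy that bids just above $q/4$, and $u_1^*=\frac34\E[x(q\mid q)]$.

\emph{Conclusion.} Given $q$, a triple of positive weight that is off the path lies entirely on one side of $t_j(q)$. Its contribution to $x(q\mid q)$ does not depend on $\sigma$. A triple on the path, at a level $s$ where $q$ is live, contributes $w_s6^s\theta\tau_\lambda\sigma_\lambda$ plus a term independent of $\sigma$.

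For each bidder and interval, exactly one node lies on the paths of the points of that interval. Which node it is depends only on $\tau$ at lower levels. So $u_1^*$ has the form required by Lemma~\ref{lem:assouad}, with
\[
a=\frac34\sum_{s<h}n'w_s6^s\theta\,\Pr[q\text{ is live at level }s]\ge\frac{h\theta}{384}>8\eps.
\]
The hypothesis on KL-divergence must therefore fail. This means $m>n'/(4\theta^2)=\Omega(n\log^2(1/\eps)/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $k=\lfloor(B-1)/3\rfloor$, $n'=n-1$ and $\theta=40\eps$. Draw $q$ uniformly from $\{0,1/k,\dots,1-1/k\}$, and set $v_1=3/4+q/4$. Each bidder $j\ge2$ has one triple for each $q$, and her triples are placed in $[1/2,1]$ in increasing order of $q$. Given $q$, the $n'$ triples for $q$ have weight $1/(3n')$ and bias $\theta$. Exactly one opponent takes a value in her triple, and the others have value $0$.

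Every bidder has at most $B$ possible values, so $F_\sigma$ is $B$-dependent. For $n=2$, the supports of $v_2$ for different $q$ are disjoint and ordered, so $F_\sigma$ is affiliated.

Given $\tau$, let $t_j(q)$ be the cut in bidder $j$'s triple for $q$, and define the opponents' strategies from these cuts as in part (a). Bidder 1 bids $q/4+1/(8k)$. Her margin is a constant at least $5/8$, so her utility has the form in Lemma~\ref{lem:assouad} with $a\ge5\theta/24>8\eps$. Flipping a sign costs $O(\theta^2/(n'k))$ in KL-divergence. Hence $m=\Omega(n'k/\eps^2)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:aff}}\label{app:aff}

\begin{proof}[Proof of Theorem~\ref{thm:interimlower}]
The coin example above gives $\Omega(\log(1/\delta)/\eps^2)$ for both guarantees. \citet{FL20} prove the bound $\Omega(n/\eps^2)$, for $\eps<1/4000$ and $\delta<1/20$, on product distributions in which the bidder of interest always has value $1$. Averaging over her value is then vacuous, so their bound applies to guarantee (a). It applies to guarantee (b) by the reduction stated after Theorem~\ref{thm:main}.

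It remains to prove $\Omega(\Lambda/\eps^3)$, and we may assume $\Lambda\ge160\eps$. Put $\theta=40\eps$ and $k=\lfloor\Lambda/(4\theta)\rfloor$. Let $v_1$ be uniform on points $y_1<\dots<y_k$ in $[1/2,1]$. Let $v_2\in\{0,1\}$, with
\[
p_s:=\Pr[v_2=0\mid v_1=y_s]=\tfrac34-(2s-1-\sigma_s)\theta.
\]
All other values are $0$. The numbers $p_s$ are nonincreasing and lie in $[3/4-\Lambda/2,\,3/4]$. So $F_\sigma$ is affiliated, and bidder 1's beliefs vary by at most $\Lambda/2$. For any event about $v_1$, its covariance with $v_2$ is at most $\Lambda/8$ in absolute value, while $v_2$ has variance at least $3/16$. So bidder 2's beliefs vary by at most $2\Lambda/3$.

Let the opponents bid their values. At $y_s$, the bid $1/4$ earns $(y_s-1/4)p_s$, and the best-response utility is $y_sp_s$. For either quantity, let query $\tau$ ask for its average over $s$ with signs $\tau_s$. An estimate with $L^1$ error $\eps$ answers all queries within $\eps$. Here $a\ge\theta/4>8\eps$, and flipping a sign costs $O(\theta^2/k)$ in KL-divergence. Lemma~\ref{lem:assouad} gives $m=\Omega(k/\eps^2)=\Omega(\Lambda/\eps^3)$.
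\end{proof}

\end{document}
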